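# Online $k$-way Matching with Delays: The Dependence on the Group Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online $k$-way matching with delays, requests arrive over time in a metric space and must be partitioned into groups of size $k$. A group costs its diameter plus the waiting times of its members. We also allow smaller groups at a penalty, which extends the size-based model of Kawase and Nakayoshi from one point to all metrics. Without penalties, the best known competitive ratios were $O(k^2\log m)$ for deterministic algorithms and $O(k^5\log n)$ for randomized algorithms, where $m$ is the number of requests and $n$ is the number of points. This paper determines the dependence on $k$ up to polylogarithmic factors. For randomized algorithms, we prove an upper bound of $O(\sqrt k\log^4(nk\Delta))$, where $\Delta$ is the aspect ratio, and a lower bound of $\Omega(\sqrt k)$. For deterministic algorithms, we prove an upper bound of $O(k\log^2 m)$ and a lower bound of $\Omega(k/\log k)$. The last bound holds on a line, where we give an $O(\log^5(k\Delta))$-competitive randomized algorithm. Thus, on a line, randomization reduces the dependence on $k$ from almost linear to polylogarithmic.

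## 1 Introduction

A platform that hosts a $k$-player game has three concerns. The players in a match should be similar, for example in rating. Nobody should wait long. Finally, matches should rarely be filled up with computer players. Popular games have group sizes up to $k=100$, so it matters how the quality of a matchmaking algorithm depends on $k$.

Two models each capture part of this situation. In *Online Matching with Delays and Size-based Costs (OMDSC)*, introduced by Kawase and Nakayoshi [13], all players are alike and the cost of a group depends on its size. When exactly the multiples of $k$ are free, they showed that the deterministic competitive ratio is $\Theta(\log k/\log\log k)$. In *Min-cost Perfect $k$-way Matching with Delays ($k$-MPMD)*, proposed by Azar et al. [4] and first studied by Melnyk et al. [16], players are points of a metric space and every group has size exactly $k$. All known guarantees for this model are polynomial in $k$.

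We ask which behavior is the true one once distances are present. We study the common generalization of the two models, in which a group pays its diameter and a group of fewer than $k$ requests also pays a penalty $\lambda\in(0,\infty]$.

### 1.1 Our Results

Up to polylogarithmic factors, the competitive ratio is $k$ for deterministic algorithms, $\sqrt k$ for randomized algorithms, and $1$ for randomized algorithms on a line. Table 1 lists the bounds. All our upper bounds hold for every $\lambda$, and both lower bounds include the case $\lambda=\infty$.

**Table 1.** Competitive ratios for the diameter cost.

| Algorithms and metric | Previous ($\lambda=\infty$) | Upper bound | Lower bound |
|---|---|---|---|
| deterministic, general or line | $O(k^2\log m)$ [2] | $O(k\log^2m)$ (Theorem 3.1) | $\Omega(k/\log k)$ (Theorem 3.4) |
| randomized, line | $O(k^5\log n)$ [16] | $O(\log^5(k\Delta))$ (Theorem 4.1) | |
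| randomized, general | $O(k^5\log n)$ [16] | $O(\sqrt k\log^4(nk\Delta))$ (Theorem 5.1) | $\Omega(\sqrt k)$ (Theorem 5.8) |

The main result is Theorem 5.1. The difficulty is that holding one request too many costs $1$ per unit of time, while being one request short leaves $k-1$ requests waiting. An algorithm must therefore guess where the optimal solution keeps spare requests. We assume that the input distribution is known, and give each cluster of the metric a reserve equal to a lower-tail average of the conditional distribution of the optimal reserve. Such averages are superadditive, so the reserves of nested clusters fit together.

Our bounds concern competitiveness only, and we do not claim efficient implementations. The randomized algorithms are obtained through the minimax theorem and need the metric in advance. The deterministic algorithm does not need it. We do not know whether the dependence on $\log\Delta$ is necessary.

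### 1.2 Related Work

Emek et al. [9] introduced matching with delays for $k=2$. Azar et al. [4] gave an $O(\log n)$-competitive randomized algorithm, and Ashlagi et al. [3] proved a lower bound of $\Omega(\log n/\log\log n)$. Deterministic ratios of $O(\log^5m)$ and $O(\log m)$ are due to Dufay and Wattenhofer [8] and Ahmadian et al. [2], respectively. Kuo [15] obtained $O(\log m)$ for the bipartite problem.

For general $k$, Kakimura and Nakayoshi [12] gave deterministic ratios of $O(mk^2)$ in general and $O(m+k^2)$ on a line. Besides the bound in Table 1, Ahmadian et al. [2] obtained $O(k\log m)$ when a group pays the sum of its pairwise distances. Our deterministic lower bound applies to that cost as well. We know of no earlier lower bound that is polynomial in $k$ and holds for unrestricted algorithms.

We use several known ideas. The matching rule in Section 3.1 is adapted from [2, 8]. Section 3.2 embeds the online taxi problem into $k$-MPMD and adapts the exponential lower bound of Coester and Koutsoupias [7]; for randomized taxi algorithms, see [7, 11]. Kesselheim et al. [14] developed the method of combining the minimax theorem with the conditional distribution of the offline optimum. The shifted entropy potential in Lemma 2.2 and the function $\psi$ in Lemma 5.4 come from work on the server problem [6]. Lemmas 5.2 and 5.5 adapt the tree embedding of [10] and the rounding of [5].

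## 2 Preliminaries

Let $\mathbb Z_k=\{0,\dots,k-1\}$, and let $\overline z\in\mathbb Z_k$ be the remainder of an integer $z$. All congruences are modulo $k$. We write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. For a sequence $z(0),z(1),\dots$, let $\mathrm{TV}(z)=\sum_{t\ge1}|z(t)-z(t-1)|$.

### 2.1 Problem Settings

We are given an integer $k\ge2$, a penalty $\lambda\in(0,\infty]$, and a metric space $(V,d)$ with $n$ points. A total of $m$ requests arrive online at points of $V$. A request is *pending* from its arrival until it is matched, and it pays $1$ per unit of time while pending. At any time, an algorithm may match a group $S$ of at most $k$ pending requests at cost
$$f(S)=\operatorname{diam}(S)+\lambda\cdot\mathbf 1[|S|<k].$$
The group is *complete* if $|S|=k$. Every request must be matched, and $k$ divides $m$ if $\lambda=\infty$. The case $n=1$ is the OMDSC problem described above. The case $\lambda=\infty$ is $k$-MPMD with the diameter cost.

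An algorithm is *$\rho$-competitive* if $\mathbb E[\mathrm{ALG}]\le\rho\cdot\mathrm{OPT}+\beta$ on every request sequence, where $\beta$ does not depend on the sequence. The adversary is oblivious.

By scaling distances, time, and $\lambda$ together, we assume that the smallest distance is $1$ and the largest is $\Delta$ (with $\Delta=1$ if $n=1$). Let $h=\lceil\log_2\Delta\rceil+2$. Let $\Lambda$ be the largest number $2^j\le\lambda$ with $j\in\mathbb Z$, and let $\Lambda=\infty$ if $\lambda=\infty$. The next two subsections are needed only for the randomized upper bounds.

### 2.2 Known Input Distributions

A *word* is a finite sequence over $V\cup\{\bot\}$. In step $t$, a request arrives at the $t$th symbol unless that symbol is $\bot$. The algorithm then forms groups, and each request that is still pending pays the *length*
$$\theta_t=2^{-i}\min\{1,\lambda\}/(2k)$$
of the step, where $i$ is the number of requests so far. Requests may remain pending at the end of a word. Let $\mathrm{opt}(\sigma)$ be the optimal cost of a word $\sigma$.

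**Lemma 2.1.** *Suppose that, for every finite $\lambda$ and every finitely supported distribution on words, some online algorithm has expected cost at most $\rho\,\mathbb E[\mathrm{opt}]$. Then a $\rho$-competitive randomized algorithm exists for every $\lambda\in(0,\infty]$.*

*Proof.* By averaging, the algorithm in the hypothesis can be taken deterministic. The hypothesis then extends to $\lambda=\infty$. Indeed, apply it with a finite penalty so large that paying it on a single word of the support would violate the guarantee.

Fix $T$. There are finitely many words of length at most $T$ and finitely many deterministic algorithms on them. The minimax theorem, with payoff $\mathrm{cost}-\rho\cdot\mathrm{opt}$, gives a randomized algorithm of expected cost at most $\rho\cdot\mathrm{opt}(\sigma)$ on each such word $\sigma$. The deterministic algorithms on all words form a compact metrizable space, on which the cost of each word is continuous. Hence a weak limit point as $T\to\infty$ has this guarantee on every word.

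In real time, we present a step at each arrival, and we present $\bot$ whenever the length of the last step elapses without an arrival. The real cost is at most the cost on the resulting infinite word. An optimal solution forms each group when its last member arrives. Between the $i$th and $(i+1)$st arrivals, the total step length exceeds the real time by at most $2^{-i}/(2k)$. So every prefix $\sigma$ satisfies
$$\mathrm{opt}(\sigma)\le\mathrm{OPT}+\sum_i i2^{-i}/(2k)\le\mathrm{OPT}+1.$$
The expected total cost is therefore at most $\rho(\mathrm{OPT}+1)$. In particular, all requests are matched almost surely. ∎

When using this lemma, we assume that $\lambda<\infty$ and that the word is random. We fix an optimal solution for each word and call it OPT. We pad the words to a common length with steps of length zero that carry a new symbol. We write $\Pr_t$ and $\mathbb E_t$ for conditioning on the first $t$ symbols. A quantity is *known* at step $t$ if these symbols determine it.

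The next lemma shows that a conditional probability can be followed approximately with little movement.

**Lemma 2.2.** *Let $I(t)\in\{0,1\}$ depend on the whole word, with $I(0)$ constant. Let $\pi(t)=\Pr_t[I(t)=1]$ and $\varepsilon,\delta\in(0,1]$. There are numbers $\hat\pi(t)\ge0$, known at step $t$, such that*
$$(1-\varepsilon)\pi(t)-2\delta\le\hat\pi(t)\le(\pi(t)-\delta)^+,\qquad \mathbb E\,\mathrm{TV}(\hat\pi)\le\frac4\varepsilon\ln\Big(1+\frac1\delta\Big)\,\mathbb E\,\mathrm{TV}(I).$$

*Proof.* Let $z(0)=I(0)+\delta$, and let $z(t)$ be the point nearest to $z(t-1)$ in the interval
$$\big[e^{-\varepsilon/2}(\pi(t)+\delta),\ e^{\varepsilon/2}(\pi(t)+\delta)\big].$$
Then $z(t)\in[\delta,1+\delta]$, and $\hat\pi=(e^{-\varepsilon/2}z-2\delta)^+$ satisfies the first claim.

Let $\Phi(a,z)=a\ln(a/z)-a+z\ge0$. The potential $\Phi(I+\delta,z)$ starts at zero. In step $t$, we first update $I$ and then $z$. A change of $I$ adds at most $\ln(1+1/\delta)$, since $\partial_a\Phi=\ln(a/z)$. Moreover,
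$$\partial_z\,\mathbb E_t\Phi(I(t)+\delta,z)=1-(\pi(t)+\delta)/z.$$
So the update of $z$ lowers the conditional expectation by at least $1-e^{-\varepsilon/2}\ge\varepsilon/4$ per unit of movement. Summing over $t$ gives the second claim. ∎

### 2.3 Hierarchies and Plans

A *hierarchy* is a tree of subsets of $V$ with levels $0,\dots,h$. Its top node is $V$, and the children of a node partition it. A node of level $\ell$ has diameter at most $2^\ell$. The leaves have level $0$ and contain at most one point.

Let $g$ be the integer in $[0,h]$ nearest to $\log_2\Lambda$. We delete the levels above $g$ and call the nodes of level $g$ *roots*. Each root has diameter at most $\lambda$, and $\Lambda\le2^g$ if $g<h$. A root has weight $w_v=\Lambda$, and any other node of level $\ell$ has weight $w_v=2^\ell$. Thus a child has at most half the weight of its parent.

Let $T_v$ be the subtree of $v$. The index $c$ always ranges over the children of $v$. Let $a_v(t)$ be the number of requests that have arrived in $v$ by step $t$, and let $Y_v(t)$ be the number of them that are pending in OPT after step $t$.

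**Definition 2.3.** A *plan* consists of values $b_v(t)\in\mathbb Z_k$, chosen online, with $b_v(0)=0$. We put $H_v=\overline{a_v-b_v}$ for a leaf and $H_v=\overline{\sum_cb_c-b_v}$ for any other node.

The value $b_v$ is the number of requests, modulo $k$, that $v$ should have passed upward. We *execute* a plan as follows. Each pending request is stored at a node, initially its leaf. If $v$ has passed $o_v$ requests upward so far, its *debt* is $\overline{b_v-o_v}$. In each step, we process the nodes from the bottom up.

1. If the debt of $v$ is positive and $v$ stores at least that many requests, it passes exactly that many upward.
2. Then $v$ matches its stored requests in complete groups as long as possible.

The requests passed upward by a root form a *batch* and are matched in the same step. A batch has fewer than $k$ requests, so it can be matched at cost at most $2\lambda$. Each change of $b_v$ at a root causes at most one batch.

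**Lemma 2.4.** *(a) For a root $v$, at most $\sum_{v'\in T_v}H_{v'}(t)$ requests are stored in $T_v$ after step $t$. If this sum is zero, then $v$ has no debt.*

*(b) The groups formed at nodes cost at most $\sum_{v\text{ not a root}}\frac{2w_v}{k}\sum_t\overline{b_v(t)-b_v(t-1)}$ in total.*

*Proof.* (a) Let $v$ store $n_v$ requests after the step, and let $\gamma_v=\overline{o_v-b_v}$. Either $\gamma_v=0$, or $n_v$ is smaller than the debt $k-\gamma_v$. So $n_v+\gamma_v<k$. Also $n_v+\gamma_v\equiv H_v+\sum_c\gamma_c$, and the right side is nonnegative. Hence $n_v+\gamma_v\le H_v+\sum_c\gamma_c$. Summing over the tree proves both claims.

(b) The sum of $o_v$ and the debt grows by at most $\overline{b_v(t)-b_v(t-1)}$ in step $t$. A group formed at a leaf is free. A group formed at another node consists of $k$ requests passed up by its children, and it has diameter at most $2w_c$. ∎

## 3 Deterministic Algorithms

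### 3.1 Upper Bound

**Theorem 3.1.** *For every $\lambda$, there is a deterministic $O(k\log^2m)$-competitive algorithm that needs no advance knowledge of the metric or of $m$.*

In this subsection, we measure time in units of $1/k$, so a request of age $a$ has paid $a/k$. Let $\tau_x$ be the arrival time of $x$, and let $\tilde d(x,y)=d(x,y)+|\tau_x-\tau_y|$. A *scale* is a number $r=2^j\le\Lambda$ with $j\in\mathbb Z$. The $i$th request is *active* at the scales $r\ge2^{-i}\min\{1,\Lambda\}$.

A *window* of scale $r$ is an interval $[(j-1)r,(j+2)r]$ with $j\in\mathbb Z$, and its *core* is $[jr,(j+1)r)$. A *stub* joins a request in the window to a new vertex that has the same location and lies at one end of the window. A *cover* of the window is a graph on its requests, possibly with stubs, in which every component without a stub has a multiple of $k$ requests. Edge lengths are given by $\tilde d$.

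The algorithm maintains a multigraph $\Gamma$, whose final total length we denote by $|\Gamma|$. At every moment, it applies the following rules in order.

1. If a window ends and its core contains a pending request that is active at its scale, add a shortest cover of the window to $\Gamma$.
2. While some $k$ pending requests lie in one component of $\Gamma$ and all their ages are at least their diameter, match them.
3. If a pending request $x$ reaches age $10\Lambda$, match all pending $y$ with $\tilde d(x,y)\le2\Lambda$, using at most one incomplete group.

Let $F=k\cdot\mathrm{OPT}+1/m$.

**Lemma 3.2.** *The covers of scale $r$ have total length at most $12\min\{F,mr\}$.*

*Proof.* Each time lies in at most four windows of scale $r$. Giving every request a stub yields the bound $12mr$.

Now take a group $S$ of the optimal solution, and let $s$ be the length of the time interval spanned by its arrivals. In each window, join the members of $S$ in order of arrival. If $S$ also has a member outside the window, add a stub on that side. This stub lies within the span of $S$. If $S$ lies inside the window and is incomplete, add a stub of length at most $3r\le3\lambda$. Over all windows, this uses length at most
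$$4(k\operatorname{diam}(S)+s)+4s+12\lambda\cdot\mathbf 1[|S|<k].$$
The first member of $S$ pays at least $s/k$, so the sum over all groups is at most $12F$. ∎

**Lemma 3.3.** *Suppose that $x$ is active at scale $r$ and is still pending after time $\tau_x+3r$. At that time, $\Gamma$ contains a simple path of length $r$ that starts at $x$ and possibly ends inside an edge.*

*Proof.* Otherwise, every vertex in the component $Q$ of $x$ is at $\tilde d$-distance less than $r$ from $x$. The window of scale $r$ whose core contains $x$ has already been covered. It contains all requests of $Q$, and none of its stubs lies in $Q$. So $Q$ has a multiple of $k$ requests.

These requests arrived between $2r$ and $4r$ time units ago. Rule 3 has not touched them, since it matches only requests of age at least $8\Lambda$. Rule 2 matches only within components. Hence the number of pending requests in $Q$ is a positive multiple of $k$. Their diameter is less than $2r$, so Rule 2 still applies, a contradiction. ∎

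*Proof of Theorem 3.1.* By Lemma 3.2, every edge has length at most $12F$. So the path in Lemma 3.3 can exist only for $r\le12mF$. Since $mF\ge1$, every request is matched by age $120mF$, and no cover of a larger scale is added. Lemma 3.2 now gives $|\Gamma|=O(F\log m)$.

Let $n_r$ be the number of requests that are active at scale $r$ and are matched at an age above $5r$. Suppose that the paths of $k$ of them share a point. These requests are pairwise within $\tilde d$-distance $2r$. When the youngest has age $3r$, they are all pending and lie in one component, which contradicts Rule 2. Therefore $rn_r\le\min\{k|\Gamma|,mr\}$. The ages at which requests are matched sum to at most
$$5\sum_i2^{-i}+10\sum_{r\le12mF}rn_r\le5+O(kF\log^2m).$$

The waiting cost is $1/k$ times this sum. So is an upper bound on the cost of the complete groups, since the diameter of each is at most the age of each member.

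An incomplete group costs at most $4\Lambda+\lambda\le6\Lambda$. The requests that trigger Rule 3 are pairwise at $\tilde d$-distance more than $2\Lambda$. Their paths of length $\Lambda$ are disjoint, so there are at most $|\Gamma|/\Lambda$ of them. The total cost is $O(F\log^2m)+O(1)=O(k\log^2m)\cdot\mathrm{OPT}+O(1)$. ∎

### 3.2 Lower Bound

**Theorem 3.4.** *There is a set of at most $k$ points on a line, with $\log\Delta=O(\log^2k)$, on which every deterministic algorithm has competitive ratio $\Omega(k/\log k)$ for every $\lambda\in[k\Delta,\infty]$.*

Let $R=\lfloor\log_2k\rfloor$ and $A=2^{R+1}$. Let $V$ consist of the numbers $\sum_{j<R}s_jA^j$ with digits $s_j\in\{0,1\}$. Two points *differ at $j$* if $j$ is their highest unequal digit. Their distance then lies in $[A^j/2,\,2A^j]$.

The instance starts with $R$ requests, which we regard as taxis. A *ride* $(p,q)$ releases $k-1$ requests at $p$, waits until the algorithm ALG forms a group, and then releases one request at $q$. We insert short gaps after the matches of ALG, of total length at most $1$.

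A *taxi solution* must have a taxi at $p$ for each ride $(p,q)$. That taxi is carried to $q$ for free, and all other movement is paid for. A taxi solution yields a matching: on arrival, group the $k-1$ new requests with the pending request of the serving taxi. The total diameter is at most the paid movement, and at most $R$ requests wait at any time.

**Lemma 3.5.** *As long as ALG forms only complete groups, one can maintain a taxi solution, called the* shadow, *whose cost is at most $R$ times the total diameter paid by ALG. For a ride $(p,q)$, the shadow makes a paid move only if it has no taxi at $p$, and it then moves one taxi to $p$.*

*Proof.* Regard the $R$ requests pending between rides as the taxis of ALG. The group formed in a ride contains $j$ of them, where $1\le j\le R<k$, and at least one new request. It leaves $j-1$ new requests at $p$. This amounts to moving $j$ taxis to $p$, over a total distance of at most $R$ times the diameter.

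Let $\Phi$ be the cost of a cheapest bijection between the taxis of ALG and those of the shadow. Initially $\Phi=0$, and the moves of ALG increase $\Phi$ by at most their length. If the shadow has no taxi at $p$, it moves there the partner of a taxi of ALG at $p$. This decreases $\Phi$ by the distance moved. Now some cheapest bijection pairs two taxis at $p$, so carrying both to $q$ does not increase $\Phi$. ∎

*Proof of Theorem 3.4.* We build the instance in rounds and maintain $2^R-1$ offline taxi solutions. At the start of a round, there are points $s,z_0,\dots,z_{R-1}$ such that $z_j$ and $s$ differ at $j$. Every solution occupies all of these points except one, its *hole*. The hole of the shadow is $s$, and exactly $2^j$ offline solutions have the hole $z_j$. The first $R$ requests are placed at the points $z_j$, and each offline solution pays at most $\Delta$ to establish this state.

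A round starts with the ride $(s,s)$, which is free for the offline solutions. The shadow moves a taxi from some $z_j$ and pays at least $A^j/2$. For $i<j$, let $z_i'$ be $z_j$ with digit $i$ flipped. The round continues as follows.

1. The $2^j-1$ offline solutions with holes $z_0,\dots,z_{j-1}$, and one with the hole $z_j$, fill their holes from $s$.
2. The rides $(z_i,z_i')$ are issued for all $i<j$. They are free for all solutions, including the shadow.
3. The other $2^j-1$ solutions with the hole $z_j$ fill it, $2^i$ of them from $z_i'$.

The invariant is restored with $z_j$ as the new $s$, the old $s$ as the new $z_j$, and $z_i'$ as the new $z_i$ for $i<j$. Together, the offline solutions pay at most $2A^j+2^{j+2}A^{j-1}\le3A^j$. This is at most six times what the shadow pays.

Let $C$ be the cost of the shadow, and let $T$ be the total time spent waiting within rides. We stop as soon as $C\ge k\Delta$, or $T\ge k\Delta$, or ALG forms an incomplete group. We then add fewer than $k$ requests to make the total divisible by $k$.

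At least $k$ requests of ALG are pending during a ride. Thus $\mathrm{ALG}\ge C/R+kT$. In all three stopping cases, we also have $\mathrm{ALG}\ge k\Delta/R$. Taking the best offline solution and using $2^R-1\ge k/4$, we obtain
$$\mathrm{OPT}\le\frac{6C}{2^R-1}+RT+3\Delta\le\frac{27R}{k}\,\mathrm{ALG}.$$
The term $3\Delta$ pays for the initial move, the gaps, and the last group. Repeating the construction each time ALG has matched everything rules out any additive constant. ∎

One copy of the construction has at most $k\Delta$ rounds, so $\log m=O(\log^2k)$. On such instances, Theorems 3.1 and 3.4 differ by a factor polylogarithmic in $k$.

For $\lambda=\infty$, the proof also applies when a group pays the sum of its pairwise distances. After dividing the metric by $k-1$, this cost is at least the original diameter, with equality for every offline group except the last. The last group costs at most $k\Delta$, so it suffices to use the stopping threshold $k^2\Delta$.

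## 4 Randomized Algorithms on a Line

**Theorem 4.1.** *If $V$ is a subset of a line, then for every $\lambda$ there is a randomized algorithm with competitive ratio $O(h^4\log(kh))=O(\log^5(k\Delta))$.*

On the metric of Theorem 3.4, this ratio is $O(\log^9k)$.

We work in the setting of Section 2.2. Assume $V\subseteq[0,\Delta]$, and choose $\xi$ uniformly from $(-2^{h-1},0]$. The hierarchy is obtained by repeatedly halving $[\xi,\xi+2^h)$. Let $B_v(t)\in\mathbb Z_k$ be the number, modulo $k$, of requests in $v$ that OPT has matched. Our plan samples these values from the top down.

Give each root a *dummy* parent of depth $0$, with $B_v=b_v=0$. Let $\varepsilon=1/(4h+4)$ and $\delta_i=(\varepsilon/2k)^i$. Consider a non-leaf node $v$ of depth $i$, possibly a dummy, with first child $c$. For $b,j\in\mathbb Z_k$, apply Lemma 2.2 with parameters $\varepsilon$ and $\delta_{i+1}$ to the event $(B_v,B_c)=(b,j)$. Call the result $\hat\pi_{v,b,j}$.

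For each pair $(v,b)$, we independently maintain a random value $s_{v,b}(t)$ whose distribution is proportional to $(\hat\pi_{v,b,j}(t))_j$. If this vector is zero, the value is $0$. We couple consecutive steps so that the probability of a change equals the total variation distance. The plan gives the first child of $v$ the value $s_{v,b_v}$. It gives the second child, if there is one, the value $\overline{b_v-s_{v,b_v}}$.

**Lemma 4.2.** *Fix $\xi$ and the word. For all $v$, $b$, and $t$, we have $\Pr[b_v(t)=b]\le2\Pr_t[B_v(t)=b]$. If $v$ is not a leaf, then*
$$\Pr[b_v(t)=b\text{ and }s_{v,b}(t)\ne s_{v,b}(t-1)]\le4\sum_j|\hat\pi_{v,b,j}(t)-\hat\pi_{v,b,j}(t-1)|.$$

*Proof.* Write $\pi=\Pr_t[B_v(t)=b]$. We show by induction on the depth $i$ that $\Pr[b_v=b]\le(1-2\varepsilon)^{-i}\pi$, and that this probability is zero unless $\pi\ge\delta_i$. Both claims hold for dummies. If $\pi\ge\delta_i$, then
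$$\sum_j\hat\pi_{v,b,j}\ge(1-\varepsilon)\pi-2k\delta_{i+1}\ge(1-2\varepsilon)\pi.\tag{1}$$
The values $b_v$ and $s_{v,b}$ are independent. Hence
$$\Pr[(b_v,b_c)=(b,j)]\le(1-2\varepsilon)^{-i-1}\hat\pi_{v,b,j}.$$
Since $\hat\pi_{v,b,j}\le(\Pr_t[(B_v,B_c)=(b,j)]-\delta_{i+1})^+$, both claims follow for both children. As $(1-2\varepsilon)^{h+1}\ge1/2$, the first statement follows.

For nonnegative vectors $y$ and $y'$, the total variation distance between their normalizations is at most $\|y-y'\|_1/\|y\|_1$. Together with (1) and independence, this gives the second statement. ∎

*Proof of Theorem 4.1.* We execute the plan and match each batch as one group. At internal nodes, $H_v=0$. At a leaf, $\overline{a_v-B_v}\le Y_v$, so the expectation of $H_v(t)$ is at most $2\,\mathbb E_tY_v(t)$. By Lemma 2.4, the expected waiting cost is at most twice that of OPT.

Let $\omega_v=2^\ell$ for an internal node of level $\ell$, and let $\omega_v=\Lambda$ for a dummy. Changing the values of all proper descendants of $v$ costs $O(h\omega_v)$, by Lemma 2.4(b) and the bound of $2\lambda$ per batch. If a value changes in step $t$, then some proper ancestor $v$ has kept its value $b$ while $s_{v,b}$ has changed. Let $N_v$ be the number of changes of the pair $(B_v,B_c)$. By Lemmas 2.2 and 4.2, the expected cost of the groups is
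$$O(h)\cdot O\big(h^2\log(kh)\big)\cdot\mathbb E\sum_v\omega_vN_v.$$

A group $S$ of OPT changes the pair at $v$ only if the number of its members in some child of $v$ is not divisible by $k$. Let $\nu_\ell$ be the number of endpoints of level-$\ell$ intervals that separate members of $S$. Among the nodes whose children have level $\ell$, at most $\mathbf 1[|S|<k]+2\nu_\ell$ are affected. We have $\mathbb E\nu_\ell=\operatorname{diam}(S)/2^\ell$ for $\ell<h$, and $\nu_h=0$. Hence $S$ contributes at most
$$3\lambda\cdot\mathbf 1[|S|<k]+(4h+2)\operatorname{diam}(S)=O(h)f(S)$$
to $\mathbb E\sum_v\omega_vN_v$. Lemma 2.1 completes the proof. ∎

## 5 Randomized Algorithms on General Metrics

### 5.1 Upper Bound

**Theorem 5.1.** *For every finite metric and every $\lambda$, there is a randomized algorithm with competitive ratio $O(\sqrt k\log^4(nk\Delta))$.*

We again work in the setting of Section 2.2. Let $K=\lceil\sqrt k\rceil$, so that $K\le k\le K^2\le2k$. The starting point is a plan that empties each subtree $T_v$ once every $w_v/K$ units of time. This plan can leave a node a few requests short of a complete group. We first define a correction $u_v$ with the help of OPT. We then estimate it online by a real number $x_v$, and round $x_v$ to an integer $X_v$.

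**The hierarchy.** For a group $S$, let $\ell(S)$ be the lowest level of the full hierarchy at which one node contains $S$. Put
$$\hat f(S)=2^{\ell(S)}\cdot\mathbf 1[\ell(S)>0]+\lambda\cdot\mathbf 1[|S|<k]\ \ge f(S).$$

**Lemma 5.2** (after [10]). *There is a random hierarchy with at most $N=n(h+1)$ nodes such that $\mathbb E\hat f(S)\le8(1+\ln n)f(S)$ for every $S$.*

*Proof.* Choose a uniformly random order of $V$ and a uniform $\beta\in[1/4,1/2)$. At level $\ell$, label each point by the first point within distance $\beta2^\ell$ of it. The nodes of level $\ell$ are the classes of points whose labels agree at all levels $\ell,\dots,h$. This is a hierarchy.

Suppose $\ell(S)=\ell+1$, and let $z$ be the first point within distance $\beta2^\ell$ of $S$. It does not label all of $S$, so $\beta2^\ell$ lies in $I_z=[d(z,S),\,d(z,S)+\operatorname{diam}(S)]$. Also, $z$ precedes every other point that is at least as close to $S$. For the $j$th closest point, this has probability at most $1/j$, independently of $\beta$. Finally, $\sum_\ell2^{\ell+1}\Pr[\beta2^\ell\in I_z]\le8\operatorname{diam}(S)$. Summing over $z$ proves the claim. ∎

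Let $W$ be the waiting cost of OPT, and let $C$ be the sum of $\hat f(S)$ over its groups. OPT *exports* a request located in $v$ from $v$ if it matches the request in a group that is incomplete or not contained in $v$. Call a group *external* if it is incomplete or meets two roots. An external group has $\hat f(S)\ge\lambda$.

Each member of an external group is exported from nodes of total weight at most $2\Lambda$. Each member of any other group is exported from nodes of total weight at most $\hat f(S)$. Therefore
$$\sum_vw_v\cdot(\text{number of exports from }v)\le2kC.\tag{2}$$

**Phases.** Lay out the steps as consecutive half-open intervals of lengths $\theta_t$, and choose $\zeta$ uniformly from $[0,\Lambda/K)$. A step is a *checkpoint* of $v$ if it is step $0$ or its interval meets $\zeta+(w_v/K)\mathbb Z$. Nodes of equal level have the same checkpoints, and a checkpoint of $v$ is a checkpoint of all its descendants.

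A *phase* $J$ of $v$ consists of a checkpoint $s$ and the following steps before the next checkpoint $s'$. Since $\theta_t\le w_v/K$, its length is at most $2w_v/K$. Let $e(t)$ count the exports from $v$ in steps $s+1,\dots,t$. Let $e_J=e(s')$; in the last phase, $e_J$ counts all exports after $s$. For $s\le t\le s'$,
$$a_v(t)-a_v(s)\equiv Y_v(t)+e(t)-Y_v(s).\tag{3}$$

We charge our costs to the quantities
$$G_J=Y_v(s)+e_J/K,\qquad G=\sum_vw_v\sum_{J\text{ phase of }v}G_J.$$
Step $t\ge1$ is a checkpoint of $v$ with probability at most $\theta_tK/w_v$. Together with (2), this gives
$$\mathbb EG\le K\cdot\mathbb E\big[(h+1)W+2C\big].\tag{4}$$
The hierarchy and $\zeta$ are now fixed until the final proof.

For $t$ in the phase that starts at $s$, let $r_v(t)=a_v(t)-a_v(s)$. Define integers $p_v(t)$ and $y_v(t)$ by
$$p_v\equiv r_v-\sum_cr_c,\quad -\tfrac K4\le p_v<k-\tfrac K4,\qquad\quad y_v\equiv Y_v-r_v,\quad-\tfrac k2\le y_v<\tfrac k2.$$
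The number $p_v$ is known. It is the content of $v$ under the uncorrected plan, with a small shortage recorded as a negative number. At an internal node, it changes only at checkpoints of the children. The number $y_v$ is in general unknown. It is the difference between OPT and the uncorrected plan.

**The correction.** Following $y_v$ itself would be too expensive, because one group of OPT can change $k$ of these numbers on each level. We therefore follow decreases only when they are needed.

For a node of depth $i$, where roots have depth $0$, let $\tilde y_v$ be the point of $[-iK,K]$ nearest to $y_v$. Start with $u_v(0)=0$, and update from the top down in each step.

1. At a checkpoint of $v$, set $u_v=\tilde y_v$. In any other step, *raise* $u_v$ to $\max\{u_v,\tilde y_v\}$.
2. After applying the first rule to all children of $v$, repeat the following as long as possible: if $\sum_cu_c>u_v+p_v$ and some child has $u_c>\tilde y_c$, then *lower* that $u_c$ by one.

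We always have $\tilde y_v\le u_v\le K$. In particular, $u_v<K$ implies $y_v\le u_v$. All values lie in $[-hK,K]$, an interval of length $M=(h+1)K$.

**Lemma 5.3.** *At checkpoints of $v$, we have $|u_v|\le Y_v$. During a phase $J$ of $v$, we have $u_v\le4G_J$. Moreover, $\sum_vw_v\mathrm{TV}(u_v)=O(hG)$.*

*Proof.* At a checkpoint, $y_v$ is a residue of $Y_v$ of least absolute value. This gives the first claim.

By (3), $y_v\equiv Y_v(s)-e(t)$ during a phase. So $y_v$ increases only when $Y_v(s)-e(t)$ drops below a point of $k/2+k\mathbb Z$. This happens at most $2(Y_v(s)+e_J)/k\le4G_J/K$ times, and raises occur only in these steps. If there is no raise, then $u_v\le Y_v(s)$ throughout the phase. Otherwise $u_v\le K\le4G_J$. This proves the second claim. It also shows that the raises in $J$ total at most $4(h+1)G_J$.

To count lowerings, consider the *excess* $(\sum_cu_c-u_v-p_v)^+$ of an internal node $v$. We claim that it is at most $4Y_v=4\sum_cY_c$ at each checkpoint of the children. At such a step, $\sum_cu_c\le Y_v$. Suppose that $u_v+p_v<0$. Then $u_v<K$, and so
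$$-3k/4\le y_v+p_v\le u_v+p_v<0.$$
Since $y_v+p_v\equiv Y_v$ at this step, we get $Y_v\ge k/4$. Hence $-(u_v+p_v)\le3Y_v$, which proves the claim.

Between these checkpoints, the excess grows only through raises of the children and lowerings of $v$. Each lowering of a child reduces it by one. So the numbers $D_v$ of lowerings satisfy
$$\sum_cD_c\le D_v+(4h+8)\sum_c\sum_{J\text{ phase of }c}G_J.$$
Multiply by $w_c\le w_v/2$ and sum over $v$. Roots are never lowered, so $\sum_vw_vD_v=O(hG)$.

Finally, the jump of $u_v$ at a checkpoint $s'$ is at most $Y_v(s')+Y_v(s)$ plus its variation within the preceding phase. ∎

**The estimate.** Let $q_v(t)$ be the least integer $j$ with $\Pr_t[u_v(t)\le j]\ge1/2$. This median is known, and $q_v^+\le2\,\mathbb E_tu_v^+$.

**Lemma 5.4.** *There are real numbers $x_v(t)$, known at step $t$, with the following properties.*

*(a) $\mathbb E\,\mathrm{TV}(x_v)=O(h\log(NM))\cdot\mathbb E\,\mathrm{TV}(u_v)$.*

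*(b) $x_v\le q_v$ and $|x_v|\le16\,\mathbb E_t|u_v|$.*

*(c) If $\eta=\Pr_t\big[\sum_c\min\{u_c,q_c\}>u_v+p_v\big]$ is at most $1/2$, then $\sum_cx_c\le x_v+p_v+16M\eta$. For a leaf, the sums are zero.*

*Proof.* For a random variable $Z$, let $Q_Z$ be its quantile function under $\Pr_t$. Its lower-tail average is
$$L_\alpha(Z)=\frac1\alpha\int_0^\alpha Q_Z(s)\,ds.$$
This is the minimum of $\mathbb E_t[\chi Z]$ over all $0\le\chi\le1/\alpha$ with $\mathbb E_t\chi=1$. Hence $L_\alpha$ is superadditive (see [1]). Writing $\pi_j=\Pr_t[u_v\le j]$, we have
$$L_\alpha(u_v)=K-\sum_{j=-hK}^{K-1}\min\{1,\pi_j/\alpha\}.$$

Let $\varepsilon=1/(2h)$, $\delta=1/(32NM)$, and $\alpha_i=(1-\varepsilon)^i/4$. Then $\alpha_i\in[1/8,1/4]$ for $0\le i\le h$. Obtain $\hat\pi_j$ from Lemma 2.2. For $v$ of depth $i$, put
$$x_v'=K-\sum_{j=-hK}^{K-1}\min\{1,\hat\pi_j/\alpha_i\}.$$
Since $\hat\pi_j\le\pi_j$, we have $x_v'\ge L_{\alpha_i}(u_v)$. For $j\ge q_v$ we have $\hat\pi_j\ge1/4$, so $x_v'\le q_v$. For a child $c$ of $v$, the bound $\hat\pi_j/\alpha_{i+1}\ge\pi_j/\alpha_i-16\delta$ gives
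$$x_c'\le L_{\alpha_i}(u_c)+\frac1{2N}=L_{\alpha_i}(\min\{u_c,q_c\})+\frac1{2N}.\tag{5}$$

To remove the error $1/(2N)$, let $\psi(z)=\lfloor z\rfloor+(2(z-\lfloor z\rfloor)-1)^+$. This function is nondecreasing and $2$-Lipschitz, vanishes on $[0,1/2]$, and commutes with integer shifts. It is also superadditive. To check this, take $z,z'\in[0,1)$. If both exceed $1/2$, then $\psi(z+z')=\max\{1,\psi(z)+\psi(z')\}$. Otherwise one summand is zero, and monotonicity suffices. Define
$$x_v=\psi\Big(x_v'+\frac{|T_v|-1}{2N}\Big).$$

Part (a) follows from Lemma 2.2, because $\sum_j\mathrm{TV}(\mathbf 1[u_v\le j])=\mathrm{TV}(u_v)$. Part (b) follows from $-8\,\mathbb E_tu_v^-\le x_v'\le q_v$.

For (c), let $Z=\sum_c\min\{u_c,q_c\}$ and $Z'=u_v+p_v$. Then $Q_Z(s)\le Q_{Z'}(s+\eta)$ for $s\le1/4$. Since $Z'$ ranges over an interval of length $M$,
$$L_{\alpha_i}(Z)\le L_{\alpha_i}(Z')+M\eta/\alpha_i\le x_v'+p_v+8M\eta.$$
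By (5) and the superadditivity of $L_{\alpha_i}$,
$$\sum_c\Big(x_c'+\frac{|T_c|-1}{2N}\Big)\le x_v'+\frac{|T_v|-1}{2N}+p_v+8M\eta.$$
Applying $\psi$ to both sides proves (c). ∎

**The rounding.** A *rounding* of a real number $z$ is a random variable in $\{\lfloor z\rfloor,\lceil z\rceil\}$ with mean $z$.

**Lemma 5.5** (after [5]). *One can choose random integers $X_v(t)$ online such that $X_v$ is a rounding of $x_v$, $X_v-\sum_cX_c$ is a rounding of $x_v-\sum_cx_c$, and, for every word,*
$$\mathbb E\sum_vw_v\mathrm{TV}(X_v)=O\Big(\sum_vw_v\mathrm{TV}(x_v)\Big).$$

*Proof.* Add a node of value $0$ above the roots. Give every non-leaf $v$ an extra leaf child, with the same weight as its other children and with value $x_v-\sum_cx_c$. This increases the weighted variation by a constant factor. Call a vector a *flow* if it is zero at the top and each non-leaf value is the sum of the values of the children. Let $\|x\|=\sum_vw_v|x_v|$. It suffices to maintain a random integer flow $X$ that rounds $x$ in every coordinate.

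Suppose that $x$ changes to $x'$. Flows with integer bounds form an integral polytope, so some random integer flow $\Xi$ rounds $x'-x$ in every coordinate. Let $X'=X+\Xi$, and let $\kappa_v(z)$ be the distance from $z$ to $[\lfloor x_v'\rfloor,\lceil x_v'\rceil]$. We have $\mathbb E|\Xi_v|=|x_v'-x_v|$ and $\mathbb E\kappa_v(X_v)=\kappa_v(x_v)\le|x_v'-x_v|$. Hence $\mathbb E\kappa_v(X_v')\le2|x_v'-x_v|$.

Consider the random integer flows $X''$ with mean $x'$ that are jointly distributed with $X'$ and lie in a fixed finite box containing the values of $X'$. Choose one that minimizes
$$\mathbb E\|X''-X'\|+9\sum_vw_v\,\mathbb E\kappa_v(X_v'').$$
The candidate $X'$ shows that the minimum is at most $18\|x'-x\|$. Thus $\mathbb E\|X''-X\|\le19\|x'-x\|$. It remains to show that $X''$ rounds $x'$.

If not, take a highest node $v$ with $\mathbb E\kappa_v(X_v'')>0$. There are outcomes $A$ and $B$ of $X''$ with $A_v>x_v'>B_v$, at least one of which has positive $\kappa_v$. Then $A_v-B_v\ge2$. At the parent of $v$, they differ by at most one, so some sibling $v'$ has $A_{v'}<B_{v'}$. Descend from $v$ to a leaf through nodes with $A>B$, and from $v'$ to a leaf through nodes with $A<B$. Let $\gamma$ be the flow that is $1$ on the first path and $-1$ on the second. Then $\|\gamma\|\le4w_v$.

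Replace a small probability mass of $A$ by $A-\gamma$, and the same mass of $B$ by $B+\gamma$. This preserves the mean and the box. By convexity, no term of the second sum increases. Per unit of mass, the term of $v$ falls by at least $9w_v$, while the first term rises by at most $8w_v$. This contradicts minimality. ∎

**The algorithm.** We execute the plan
$$b_v=\overline{a_v-r_v-X_v}.$$
In each step, we match the union of all batches by a cheapest partition into groups. For this plan, $H_v=\overline{p_v+X_v-\sum_cX_c}$. By Lemmas 5.3–5.5,
$$\mathbb E\sum_vw_v\mathrm{TV}(X_v)=O\big(h^2\log(NM)\big)\cdot\mathbb EG.\tag{6}$$

**Lemma 5.6.** *The expected waiting cost is $O(h\,\mathbb EG+h^2K\,\mathbb EW)$.*

*Proof.* Let $\varphi_v=p_v^++Kp_v^-$. Define the *load*
$$\mu_v=\mathbb E_tY_v+\sum_{v'\in T_v}(\varphi_{v'}+Kq_{v'}^+),$$
and let $\mu$ be the total load of the roots. Call $v$ *light* if $\mu_v<k/8$. Descendants of light nodes are light. Every other node has $H_v<k\le8\mu_v$, so these nodes contribute at most $8(h+1)\mu$ to $\sum_vH_v$.

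Let $v$ be a light node of depth $i$. We claim that, whenever $Y_v<k/4$,
$$\sum_c\min\{u_c,q_c\}\le u_v+p_v.\tag{7}$$
On this event, $y_v=Y_v-\sum_{v'\in T_v}p_{v'}$, because the two sides are congruent and lie in $[-k/2,k/2)$. The same holds for the children. So $y_v+p_v$ equals $Y_v$ at a leaf and $\sum_cy_c$ otherwise. Also, $\sum_cq_c^+\le K/8$.

If $u_v=K$, the right side of (7) is at least $3K/4$, and (7) holds. Otherwise $y_v\le u_v$, which settles the case of a leaf. At an internal node, the lowering rule gives (7) unless $u_c=\tilde y_c$ for all children. In that case, if some child has $u_c=-(i+1)K$, then the left side of (7) is at most
$$-(i+1)K+K/8\le-iK-K/4\le u_v+p_v.$$
If no child does, then $\sum_cu_c\le\sum_cy_c\le u_v+p_v$. This proves the claim.

By Markov's inequality, Lemma 5.4(c) applies with $\eta\le4\,\mathbb E_tY_v/k<1/2$. Thus $z_v=p_v+x_v-\sum_cx_c$ satisfies $kz_v^-\le64M\,\mathbb E_tY_v$. Every integer $Z$ satisfies $\overline Z\le Z+kZ^-$. Since $H_v$ is the remainder of a rounding of $z_v$, its mean is at most $z_v+kz_v^-$.

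The sum of $z_v$ over the light nodes telescopes. It equals the sum of their $p_v$ plus the sum of $x_v$ over the maximal light nodes, which is at most $\mu$. So the mean of $\sum_vH_v(t)$ is at most
$$9(h+1)\mu(t)+64M\sum_v\mathbb E_tY_v(t).$$
The second term contributes $O(h^2K\,\mathbb EW)$. By Lemma 2.4(a), it remains to prove that $\mathbb E\sum_t\theta_t\mu(t)=O(\mathbb E[W+G])$.

If $p_v\equiv A-B$ for nonnegative integers $A$ and $B$, then $\varphi_v\le A+4KB$. Indeed, $\varphi_v\le k-K/4$ always holds, which settles the cases $B>K/4$ and $A\ge k-K/4$. In the remaining case, $p_v=A-B$.

Now let $t$ lie in the phase $J$ of $v$. Let $t'=t$ if $v$ is a leaf, and let $t'$ be the latest checkpoint of the children otherwise. Then $p_v(t)\equiv r_v(t')$, and (3) gives
$$\varphi_v(t)\le Y_v(t')+4KG_J.$$
At leaves, the terms $Y_v(t')$ contribute $W$ in total. At an internal node, $Y_v(t')$ is at most the sum of $G_{J'}$ over the current phases $J'$ of the children. Also, $q_v^+\le8\,\mathbb E_tG_J$ by Lemma 5.3. Since a phase of $v$ has length at most $2w_v/K$, these terms contribute $O(\mathbb EG)$. ∎

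**Lemma 5.7.** *The expected cost of the groups is $O(h^2\log(NM)\,\mathbb EG+\mathbb EC)$.*

*Proof.* Apart from changes of $X_v$, the value $b_v$ changes only at checkpoints. At the checkpoint $s'$ between phases $J$ and $J'$, this change is congruent to $Y_v(s')+e_J-Y_v(s)$ by (3). Its remainder is at most $Y_v(s')+e_J+kY_v(s)\le k(G_J+G_{J'})$. By Lemma 2.4(b), the groups formed at nodes cost at most $2\sum_vw_v\mathrm{TV}(X_v)+4G$.

For the batches, consider a phase $J$ of a root $v$, and assign to it the batches of steps $s+1,\dots,s'$. Call $J$ *quiet* if $X_v$ is constant from $s$ to $s'$, and if at both $s$ and $s'$ we have $Y_v=0$ and $X_{v'}=0$ for all $v'\in T_v$. For the last phase, use all steps after $s$ and omit the conditions at $s'$.

A phase has at most two batches more than it has changes of $X_v$. The number of phases of $v$ that are not quiet is at most
$$\mathrm{TV}(X_v)+2\sum_{s\text{ checkpoint of }v}\Big(Y_v(s)+\sum_{v'\in T_v}|X_{v'}(s)|\Big).$$
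At such a checkpoint, $|X_{v'}|$ has mean $|x_{v'}|\le16\,\mathbb E_sY_{v'}$ by Lemmas 5.3 and 5.4(b). Each batch can be matched at cost $2\lambda\le4w_v$. So the batches of these phases have expected cost $O(\mathbb E\sum_vw_v\mathrm{TV}(X_v)+h\,\mathbb EG)$.

In a quiet phase, $H_{v'}=0$ for all $v'\in T_v$ at $s$ and $s'$. By Lemma 2.4(a), $v$ has no debt after these steps. Hence the only possible batch is at $s'$, and it has $\overline{e_J}\le e_J$ requests. Assign its requests injectively to the requests that OPT exports from $v$ in steps $s+1,\dots,s'$.

All roots have the same checkpoints. We may therefore group the quiet batches of step $s'$ together, in the way that OPT groups the assigned requests. Each external group $S$ of OPT is imitated at most once, at cost at most $\lambda+\operatorname{diam}(S)+2\lambda\le4\hat f(S)$. The cheapest partition costs no more than the one just described. The lemma now follows from (6). ∎

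*Proof of Theorem 5.1.* Average Lemmas 5.6 and 5.7 over $\zeta$ and the hierarchy. By (4) and Lemma 5.2, the expected cost is
$$O\big(Kh^2(h+\log n)\log(NM)\big)\cdot\mathbb E[\mathrm{opt}]=O\big(\sqrt k\log^4(nk\Delta)\big)\cdot\mathbb E[\mathrm{opt}].$$
The factor does not depend on $\lambda$, so Lemma 2.1 applies. ∎

### 5.2 Lower Bound

Kawase and Nakayoshi [13] proved a lower bound of $\Omega(\sqrt k)$ on one point for a restricted class of algorithms, and overcame it with a more careful algorithm. On general metrics, no algorithm can overcome it.

**Theorem 5.8.** *On $k+\lfloor\sqrt k\rfloor$ points at pairwise distance $1$, every randomized algorithm has competitive ratio $\Omega(\sqrt k)$ for every $\lambda\in[1,\infty]$.*

*Proof.* Let $R=\lfloor\sqrt k\rfloor$. The instance is a sequence of independent blocks. A block starts with one request at each point. After time $1/\sqrt k$, we choose $R$ distinct points uniformly at random and release $k-1$ requests at each. The block ends after a further time $\sqrt k$.

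An offline solution immediately matches the requests at the $k$ points that will not be chosen. All its other groups are free. It pays at most $1+R/\sqrt k\le2$ per block.

Fix a deterministic algorithm. If a request is pending at the end of a block, the algorithm pays at least $\sqrt k$ during that block. Now consider a block that starts with no pending request.

If at least half of the initial requests are pending just before the second release, their waiting cost is at least $\sqrt k/2$. Otherwise, let $Z$ be the number of chosen points whose initial request is already matched. Then $\mathbb EZ\ge R/2$. If the block ends with no pending request, the $Z(k-1)$ new requests at these points all lie in groups of cost at least $1$. These groups cost at least $Z(k-1)/k\ge Z/2$. If the block ends with a pending request, its cost is at least $\sqrt k\ge Z/2$. So the expected cost of the block is at least $R/4\ge\sqrt k/8$.

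Thus any two consecutive blocks cost at least $\sqrt k/8$ in expectation, while the offline solution pays at most $4$. As the number of blocks grows, Yao's principle gives a lower bound of $\sqrt k/32$. ∎

## References

[1] C. Acerbi and D. Tasche. On the coherence of expected shortfall. *J. Banking & Finance*, 26(7), 2002.

[2] S. Ahmadian, S. Chawla, R. Kumar, M. Purohit, and S. Zhang. A general framework for matching with delays. arXiv:2610.21285, 2026.

[3] I. Ashlagi, Y. Azar, M. Charikar, A. Chiplunkar, O. Geri, H. Kaplan, R. Makhijani, Y. Wang, and R. Wattenhofer. Min-cost bipartite perfect matching with delays. In *APPROX/RANDOM*, 2017.

[4] Y. Azar, A. Chiplunkar, and H. Kaplan. Polylogarithmic bounds on the competitiveness of min-cost perfect matching with delays. In *SODA*, 2017.

[5] N. Bansal, N. Buchbinder, A. Mądry, and J. Naor. A polylogarithmic-competitive algorithm for the $k$-server problem. *J. ACM*, 62(5), 2015.

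[6] S. Bubeck, M. B. Cohen, J. R. Lee, Y. T. Lee, and A. Mądry. $k$-server via multiscale entropic regularization. In *STOC*, 2018.

[7] C. Coester and E. Koutsoupias. The online $k$-taxi problem. In *STOC*, 2019.

[8] M. Dufay and R. Wattenhofer. A deterministic polylogarithmic competitive algorithm for matching with delays. In *SODA*, 2026.

[9] Y. Emek, S. Kutten, and R. Wattenhofer. Online matching: Haste makes waste! In *STOC*, 2016.

[10] J. Fakcharoenphol, S. Rao, and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.*, 69(3), 2004.

[11] A. Gupta, A. Kumar, and D. Panigrahi. Poly-logarithmic competitiveness for the $k$-taxi problem. In *SODA*, 2024.

[12] N. Kakimura and T. Nakayoshi. Deterministic primal-dual algorithms for online $k$-way matching with delays. In *COCOON*, 2023.

[13] Y. Kawase and T. Nakayoshi. Online matching with delays and size-based costs. arXiv:2408.08658, 2024.

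[14] T. Kesselheim, M. Molinaro, K. Patton, and S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

[15] T.-W. Kuo. A deterministic $O(\log m)$-competitive algorithm for online minimum cost bipartite matching with delays. arXiv:2611.01553, 2026.

[16] D. Melnyk, Y. Wang, and R. Wattenhofer. Online $k$-way matching with delays and the $H$-metric. arXiv:2109.06640, 2021.
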